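\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\tE}{\mathrm E}
\newcommand{\tH}{\mathrm H}
\newcommand{\tC}{\mathrm{CS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Tetrahedral relative equilibria: a short proof]{A short proof of the
stability theorem for tetrahedral relative equilibria in the positively curved
4-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three equal masses that rotate on a parallel of the unit sphere
while a fourth mass rests at the north pole. Diacu, Mart\'{\i}nez,
P\'erez-Chavela, and Sim\'o determined the spectral stability of these orbits
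near the limit values of the mass ratio and near the equator, by means of large
symbolic computations. We give a proof of their theorem that can be checked by
hand. The threefold symmetry reduces the problem to counting the real roots of
one explicit quintic, and we count them through sign changes and the
discriminants of quadratic and cubic factors.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short and self-contained proof of the main
theorem of \cite{DMPS}. That theorem concerns the tetrahedral orbits of the
4-body problem on $\mathbb S^2$, in which a mass $m_1$ stays at the north pole
and three masses $m$ form a uniformly rotating equilateral triangle at height
$z$. It describes their spectral stability when $\Gamma=m_1/m$ is large, when
$\Gamma$ is small, and when $z$ is small.

Gravitation in curved spaces goes back to Bolyai and Lobachevsky, and the
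cotangent potential on the sphere was used by Killing, \cite{Kil}. For the
$n$-body equations and their relative equilibria we refer to \cite{DPS}.
Mart\'{\i}nez and Sim\'o found that the rotating triangle without a polar mass
is stable in two bands of latitudes, \cite{MS}. Later work on rotating polygons
and triangles includes \cite{DSZ}, \cite{Sto}, \cite{YZ}, \cite{HPZ}, and, for
a different potential, \cite{ABCE}.

The only proof of the tetrahedral theorem that we know of is the original one.
It works with a polynomial of degree 6 in the square of the eigenvalue, obtained
by computer algebra, and finds its double roots from a resultant with 6779
terms. Many of these double roots cause no bifurcation. Discarding them takes
two more resultants of similar size, iterated Newton polygons, and
high-precision evaluations. The results of \cite{MS} are needed as well.

We work instead with the frequencies themselves, signs included. One of the six
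roots is then explicit, and the other five come from a quintic of the form
$(y^2+\beta)C+gL$, with $C$ cubic and $L$ linear. The harmless double roots of
the sextic are not double roots of this quintic, so they never have to be
examined. The only numerical input is a small table of values of three explicit
functions, and no result of \cite{DMPS} or \cite{MS} is assumed.

Decomposing the perturbations of a ring into Fourier modes is Maxwell's idea,
\cite{Max}. For planar rings with a central mass it was developed by Moeckel,
\cite{Moe}, and by Garc\'{\i}a-Azpeitia and Ize, \cite{GI}, who also decide
stability by counting real frequencies. Our matrix $N$ is the spherical
counterpart of their $3\times3$ block. On the sphere the decomposition has been
applied to rings of vortices, \cite{LMR}, and to equatorial polygons of masses,
\cite{YZ}. The theorem, the choice of the limit problems, and the orders of
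magnitude behind our rescalings come from \cite{DMPS}. What we add is the
quintic and its elementary analysis.

In Section 2 we linearize the problem, and in Section 3 we factor the
characteristic polynomial. Section 4 treats the three limit problems. In Section
5 we perturb them and obtain the theorem. We close with some comments on what
remains open.

\section{Tetrahedral orbits and their linearization}

The curved 4-body problem on $\mathbb S^2$ has the Lagrangian
$$
\frac12\sum_i m_i|\dot{\mathbf q}_i|^2+\sum_{i<j}m_im_j\cot d_{ij},
$$
where $d_{ij}$ is the spherical distance. Rescaling time, we take $m=1$ and
$m_1=\Gamma$. Let $\theta$ be the colatitude of the triangle, and put
$$
z=\cos\theta,\qquad r=\sin\theta,\qquad Z=z^2,\qquad
\kappa=\frac{8}{\sqrt3\,(1+3Z)^{3/2}},\qquad 0<|z|<1.
$$
We use a frame that rotates with angular velocity $\omega\ne0$. The equal masses
are labelled by $j$ modulo 3, and have colatitudes $\theta+a_j$ and longitudes
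$\varphi_j+b_j/r$, where $\varphi_j=2\pi j/3$. The polar mass has horizontal
projection $w\in\mathbb C$. Write
$$
we^{-i\varphi_j}=\xi_j+i\eta_j,\qquad \sigma_j=a_{j+1}+a_j,\qquad
\alpha_j=a_{j+1}-a_j,\qquad \delta_j=b_{j+1}-b_j.
$$
Up to second order, the cosines of the distances from body $j$ to the polar mass
and to body $j+1$ are, respectively,
\begin{gather*}
z+r(\xi_j-a_j)-\frac z2\big[(\xi_j-a_j)^2+\eta_j^2\big]+\eta_jb_j,\\
\frac{3Z-1}2-\frac{\sqrt3\,r}2\big(\sqrt3\,z\sigma_j+\delta_j\big)
+\frac{(3-6Z)\sigma_j^2-\alpha_j^2}8-\frac{\sqrt3}2z\sigma_j\delta_j
+\frac{\delta_j^2}4 .
\end{gather*}
The first two derivatives of $\cot d$ with respect to $\cos d$ are $\sin^{-3}d$
and $3\cos d\,\sin^{-5}d$, and the unperturbed values of $\sin^2d$ are $r^2$ and
$\frac34r^2(1+3Z)$. Apart from a total derivative, the linear part of the
Lagrangian is therefore $r^{-2}(\omega^2r^3z-\Gamma-\kappa z)\sum a_j$. So the
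tetrahedral orbit exists exactly when
$$
\Omega^2:=\omega^2r^3=\kappa+\Gamma/z>0 .
$$
This always holds for $z>0$. For $z<0$ it means that
$\Gamma<\Gamma^*(z):=-\kappa z$.

We will use the parameters
\begin{equation}\label{par}
\begin{gathered}
h=\frac{\kappa}{(1+3Z)\Omega^2},\qquad
g=\frac{\Gamma}{z\Omega^2}=1-(1+3Z)h,\\
\rho=\frac{3\sqrt3}{16}\,z(1+3Z)^{5/2},\qquad
\beta=\frac{3z}{2\Omega^2}=\rho h .
\end{gathered}
\end{equation}
At $\Gamma=0$ we have $h=1/(1+3Z)$. If $z>0$, then $h$ decreases to $0$ as
$\Gamma$ grows to $\infty$. If $z<0$, then $h$ increases to $\infty$ as $\Gamma$
grows to $\Gamma^*$.

Let $'$ denote the derivative with respect to $\tau=\omega t$. By the same
expansions, the quadratic part of the Lagrangian, divided by $\omega^2$, is
\begin{equation}\label{lag}
\cL=\frac\Gamma2|w'+iw|^2+\sum_j\Big[\frac{a_j'^2+b_j'^2}2+2za_jb_j'
+\frac{2Z-1}2a_j^2+gzV_j+hW_j\Big],
\end{equation}
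where
\begin{align*}
V_j&=z(\xi_j-a_j)^2-\frac z2\eta_j^2+\eta_jb_j,\\
W_j&=\frac{1-5Z+12Z^2}8\sigma_j^2-\frac{1+3Z}{24}\alpha_j^2
+\frac{z(3Z-2)}{\sqrt3}\sigma_j\delta_j+\frac{6Z-1}6\delta_j^2 .
\end{align*}

\section{The characteristic polynomial}

From now on $x$ is a frequency and $y=x+1$. We use both variables, but a value
such as $P(1)$ always refers to $y$.

\begin{proposition}\label{prop:char}
The characteristic polynomial of the linearized system is
$$
\mu^2(\mu^2+1)(\mu^2-M_0)\prod_{k=1}^5(\mu^2+x_k^2),\qquad
M_0=h(1-Z)(1-6Z)-1,
$$
where $x_1,\dots,x_5$ are the roots, in the variable $x$, of
\begin{equation}\label{P}
P=(y^2+\beta)\,C+gL,
\end{equation}
with $L=9Z^2hy-\beta\big[(1+4Z)y-2\big]$ and
\begin{equation}\label{C}
\begin{aligned}
C&=x^2(x-1)-h\big[(1-2Z+3Z^2)x-(1-10Z+15Z^2)\big]\\
&=y(y-2)^2+g(y-2)+Zh\big[(5-3Z)y-18(1-Z)\big].
\end{aligned}
\end{equation}
\end{proposition}

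\begin{proof}
Introduce $a,b\in\mathbb R$ and $A,B\in\mathbb C$ by
$$
a_j=a+\re(Ae^{-i\varphi_j}),\qquad b_j=b+z\im(Be^{-i\varphi_j}).
$$
With $\vartheta_j=e^{-i(\varphi_j+\pi/3)}$, we have
$$
\sigma_j=2a+\re(A\vartheta_j),\qquad \alpha_j=\sqrt3\im(A\vartheta_j),\qquad
\delta_j=-\sqrt3\,z\re(B\vartheta_j).
$$
Now $\sum_je^{-i\varphi_j}=0$,
$\sum_j\re(Ae^{-i\varphi_j})\re(Be^{-i\varphi_j})=\frac32\re(A\bar B)$, and
$2\Gamma/3=gZ/\beta$. Hence \eqref{lag} splits as
$\frac32\cL_0+\frac34\cL_1$, where
\begin{align*}
\cL_0={}&a'^2+b'^2+4zab'+(M_0+4Z)a^2,\\
\cL_1={}&|A'|^2+Z|B'|^2+4Z\im(\bar AB')+(2Z-1)|A|^2\\
&+gZ\big[\beta^{-1}|w'+iw|^2+2|w-A|^2-|w|^2+2\re(w\bar B)\big]\\
&+hZ\big[(3Z-2)\big(|A|^2-2\re(A\bar B)\big)+(6Z-1)|B|^2\big].
\end{align*}
The equations of $\cL_0$ are $a''-2zb'=(M_0+4Z)a$ and $b''+2za'=0$. They give
the factor $\mu^2(\mu^2-M_0)$.

The equations of $\cL_1$ are linear over $\mathbb C$. Take $(A,B,w)$
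proportional to $e^{ix\tau}$, and divide the second equation by $Z$ and the
third by $gZ/\beta$. The resulting matrix is
$$
N=\begin{pmatrix}
x^2-1+4Z-Z(4+3Z)h&Z\big[2x+(2-3Z)h\big]&-2Zg\\
2x+(2-3Z)h&x^2+(6Z-1)h&g\\
-2\beta&\beta&y^2+\beta
\end{pmatrix}.
$$
Its upper left $2\times2$ minor equals $yC+9Z^2gh$, and
$$
N_{11}+4N_{12}+4ZN_{22}=y\big[(1+4Z)y-2\big]+9Z^2h .
$$
Expanding along the last row and column, we get
$$
\det N=(y^2+\beta)(yC+9Z^2gh)-g\beta\,(N_{11}+4N_{12}+4ZN_{22})=yP .
$$
The eigenvalues of the complex system are thus $-i,ix_1,\dots,ix_5$. Those of
the underlying real system are these and their conjugates. Since $P$ has real
coefficients, they are $\pm i,\pm ix_1,\dots,\pm ix_5$.
\end{proof}

Following \cite{DMPS}, we say that the orbit has type $\tE^i\tH^j\tC^k$ if the
six numbers $M_0,-x_1^2,\dots,-x_5^2$ consist of $i$ nonpositive ones
(elliptic), $j$ positive ones (hyperbolic), and $k$ nonreal conjugate pairs
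(complex saddles). Note that we count the borderline value $0$ as elliptic. A
real root of $P$ contributes $\tE$, and a nonreal pair with $\re x\ne0$
contributes $\tC$. The orbit is spectrally stable, that is, no eigenvalue has
positive real part, exactly when it has type $\tE^6$. In other words,
\begin{center}
\emph{the orbit is stable if and only if $M_0\le0$ and all roots of $P$ are
real.}
\end{center}
If $z>0$ or $\Gamma=0$, then $h<1$, and hence $M_0<0$.

It will also be useful to order $P$ by powers of $h$:
\begin{equation}\label{Ph}
P=y^2(y-1)^2(y-2)+hP_1+h^2P_2,
\end{equation}
\begin{align*}
P_1&=y^2\big[2(1-3Z)^2-(1-2Z+3Z^2)y\big]+\rho y\big[(y-2)^2-4Z\big]+9Z^2y,\\
P_2&=9Z\rho\big[(1+Z)y-2(1-Z)\big]-9Z^2(1+3Z)y .
\end{align*}
These expressions are analytic for all real $z$ and $h$, including $z=0,\pm1$.

\section{The three limit problems}

\subsection{\bf A massless body at the pole}\label{sub:rest}

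Let $\Gamma=0$ and $u=3Z\in(0,3]$. Then $g=0$, $h=1/(1+u)$, and
$P=(y^2+\beta)C$, with
\begin{equation}\label{C0}
\begin{aligned}
3(1+u)C&=3(1+u)(x^3-x^2)-(3-2u+u^2)x+3-10u+5u^2\\
&=3(1+u)y(y-2)^2+u\big[(5-u)y+6u-18\big].
\end{aligned}
\end{equation}
For $z>0$ the roots $y=\pm i\sqrt\beta$ are nonreal. For $z<0$, which we now
assume, the first factor has the roots $y=\pm s$, where
$$
s=\sqrt{-\beta}=\frac{\sqrt3}4\,u^{1/4}(1+u)^{3/4}.
$$
The function $s$ is increasing and concave in $u$, being a weighted geometric
mean of increasing affine functions.

By \eqref{C0}, $C<0$ for $y<0$. So $P$ has a multiple root only if $C$ has one
or if $C(s)=0$. The discriminant of the cubic $(1+u)C$ is
$\frac4{27}u(1+u)D(u)$, where
$$
D(u)=u^5-444u^4+1380u^3-404u^2-1437u+576 .
$$
The condition $C(s)=0$ means that $F(u)=0$, where
$$
F=\frac{3(1+u)}u\,C(s)=W(2-s)^2+(5-u)s+6u-18,\qquad W=\frac{3(1+u)s}u .
$$
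We need the following values, in which the decimals are rounded.
$$
\begin{array}{c|ccccccc}
u&0^+&1/3&1/2&1&1.62&2&3\\ \hline
s&0&0.408&0.494&0.728&1.006&1.174&1.612\\
D&576&97.7&-98.7&-328&8.0&54&-5832\\
F&+\infty&-1.68&-2.70&-2.02&-0.057&1.13&4.2
\end{array}
$$

The quintic $D$ changes sign on $(-\infty,0)$, on $(3,\infty)$, and three times
in the table. It therefore has exactly three zeros $u_3<u_2<u_1$ in $(0,3]$, all
simple. Moreover,
\begin{equation}\label{Cy}
C_y=3x^2-2x-\lambda,\qquad \lambda=\frac{3-2u+u^2}{3(1+u)}\in(0,1),
\end{equation}
so a multiple root of $C$ is exactly double and has $x\ne0$.

We claim that $F$ has exactly two zeros $u_5<u_4$ in $(0,3]$, both simple.
Indeed,
$$
F_u=W_u(2-s)^2+s_u\big[5-u-2W(2-s)\big]+6-s,
$$
$$
s_u=\frac{(1+4u)s}{4u(1+u)},\qquad W_u=\frac{(4u-3)W}{4u(1+u)} .
$$
\begin{itemize}
\item On $(0,\frac12]$ we have $W\ge9s(\frac12)>4$, $W_u\le-W/3$,
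$2-s>\frac32$, and $s_u\ge s_u(\frac12)=s(\frac12)>\frac49$. Hence
$F_u<-3-\frac{28}9+6<0$.
\item On $[\frac12,1]$ we have $s<\frac34$ and $s(2-s)^2\le\frac{32}{27}$. Hence
$F\le\frac{32}9(1+\frac1u)+\frac34(5-u)+6u-18$. This bound is convex and
negative at both ends, so $F<0$.
\item On $[1,3]$ we have $W_u>0$ and $0<s_u\le\frac58s(1)<\frac12$. Since
$s(2-s)\le1$, the bracket in $F_u$ is at least $-1-u-6/u\ge-8$. Hence
$F_u>2-s>0$.
\end{itemize}
Together with the table, this proves the claim and shows that
\begin{equation}\label{order}
0<u_5<\tfrac13<u_3<1<u_2<1.62<u_4<2<u_1<3 .
\end{equation}
With $\zeta_i=-\sqrt{u_i/3}$, we have obtained the following result.

\begin{proposition}\label{prop:rest}
Let $\Gamma=0$. If $z>0$, then $P$ has nonreal roots. If $-1\le z<0$, all its
roots are real exactly when $z\in[\zeta_1,\zeta_2]\cup[\zeta_3,0)$. For such
negative $z$, and for all other $z\in[-1,0)$, the roots are simple except for
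one double root at each of the points
$\zeta_1<\zeta_4<\zeta_2<\zeta_3<\zeta_5$.
\end{proposition}

\subsection{\bf An infinite mass at the pole}

Let $0<z\le1$. The limit $\Gamma\to\infty$ corresponds to $h=0$, where
$P=y^2(y-1)^2(y-2)$. We will need the inequality
\begin{equation}\label{amgm}
\rho>9Z^2 .
\end{equation}
It holds because the arithmetic-geometric mean inequality, applied to
$\frac12,\frac12,\frac u3,\frac u3,\frac u3$, gives
$\rho^2=\frac9{256}u(1+u)^5\ge\frac{3125}{3072}u^4$.

To resolve the double root $y=0$, put $y=hY$. By \eqref{Ph}, $h^{-2}P(hY)$ is
analytic in $(Y,z,h)$, and at $h=0$ it equals
\begin{equation}\label{quad}
-2Y^2+9Z(\chi+Z)Y-\frac{81}2Z^2\chi,\qquad
\chi=\frac{4\rho(1-Z)}{9Z}=r^2\Big[\frac{(1+3Z)^5}{48Z}\Big]^{1/2}.
\end{equation}

\begin{proposition}\label{prop:heavy}
The discriminant of \eqref{quad} has exactly two zeros in $(0,1]$. They are
simple, they satisfy $z_{4,0}<\frac12<z_{6,0}<1$, and the discriminant is
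negative precisely between them.
\end{proposition}

\begin{proof}
Since $Z=1-r^2$, the discriminant is $81Z^2$ times
$$
(\chi+Z)^2-4\chi=\big[\chi-(1+r)^2\big]\big[\chi-(1-r)^2\big].
$$
For $Z\le\frac1{12}$ the function $(1+3Z)^5/Z$ is decreasing, so $\chi/(1+r)^2$
has negative derivative, and it tends to $\infty$ as $Z\to0$. For
$Z\ge\frac1{12}$ we have $(1-Z)(1+3Z)\le\frac43$ and, by convexity,
$(1+3Z)^4/Z\le256$. This gives $\chi\le\frac83r<(1+r)^2$. So the first factor
has a single zero, which is simple and has $Z<\frac1{12}$.

For $Z\le\frac12$, inequality \eqref{amgm} gives $\chi>2Z>(1-r)^2$. For
$\frac12\le Z<1$ we have
$$
\frac{d\log\chi}{dZ}=-\frac{(2Z-1)(9Z-1)}{2Z(1-Z)(1+3Z)}\le0,
$$
while $(1-r)^2$ has positive derivative. The second factor equals $-1$ at $Z=1$.
So it too has a single zero, which is simple and has $\frac12<Z<1$.
\end{proof}

\subsection{\bf The triangle at the equator}\label{sub:eq}

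At $z=0$, with $h$ fixed, $P=(x+1)^2(x-1)(x^2-h)$. We need an approximation for
small $z\ne0$ that is valid for all $h$. Since $\rho=O(z)$ and $Z/\rho=O(z)$,
for $0\le y\le1$ we can write
$$
P_1=(2-y)(e_1y^2+2e_2\rho y),\qquad P_2=-9(2-y)e_3Z\rho,
$$
where the $e_i=1+O(z)$ are continuous functions of $(y,z)$ that do not depend on
$h$. Thus
\begin{equation}\label{R}
R:=\frac{P}{h(2-y)}=-\frac{y^2(1-y)^2}h+e_1y^2+2e_2\rho y-9e_3Z\rho h,
\qquad 0\le y\le1 .
\end{equation}
Because either $h<1$ or $\rho<0$, this gives $P(1)>0$. On the other hand
$P(2)<0$, since $P_1(2)=-32Z(1+O(z))$ and $P_2(2)=-18Z^2(1+O(z))$. Therefore,
\emph{for all small $z\ne0$ and every admissible $\Gamma$, the quintic has a
root with $1<y<2$ and a root with $y>2$.}

\section{Perturbing the limit problems, and the main result}

Under a small change of the parameters, simple real roots stay real and nonreal
roots stay nonreal. For pairs of roots that may collide we use a standard fact.

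\begin{lemma}\label{lem}
Let $f(y,p)$ be a polynomial in $y$ whose coefficients are real analytic in the
parameters $p$. Suppose that $f(\cdot,p_0)=QU$, where $Q$ is a real quadratic
that has no root in common with $U$. For $p$ near $p_0$, let $y_1,y_2$ be the
roots of $f$ near those of $Q$. Then $y_1+y_2$ and $\Delta=(y_1-y_2)^2$ are real
analytic in $p$, and $y_1,y_2$ are real if and only if $\Delta\ge0$. If $Q$ has
a double root, then $\Delta_p=-8f_p/f_{yy}$ at that root and at $p_0$.
\end{lemma}

\begin{proof}
The sums $y_1^k+y_2^k$ are the integrals of $y^kf_y/(2\pi if)$ over fixed small
circles around the roots of $Q$, so they are analytic. The pair is invariant
under conjugation, which gives reality and the criterion. For the last formula,
differentiate
$f=\big[(y-\frac{y_1+y_2}2)^2-\frac\Delta4\big]U(y,p)$.
\end{proof}

If $\Delta$ vanishes with $d\Delta\ne0$, and the double root has $x\ne0$, then
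two pairs of nonzero imaginary eigenvalues collide and leave the axis, so that
$\tE^2$ turns into $\tC^1$. As in \cite{DMPS}, this transition of the spectrum
is what we call a Hamiltonian-Hopf bifurcation.

\subsection{\bf Small positive $z$}

Here $0<g<1$, $0<\beta<\rho$, and $\Gamma=\kappa zg/(1-g)$ increases with $g$.
We distinguish two ranges.

Suppose first that $g\ge5\sqrt\rho$. Since $he_1=1-g+O(\beta)$, formula
\eqref{R} becomes
$$
hR=y^2\big(2y-y^2-g+O(\beta)\big)+2e_2\beta y+O(z\beta^2).
$$
At $y=\beta$ this equals $\beta^2(2-g+O(z))>0$. At $y=\sqrt\beta$ it equals
$\beta\big[(4+O(\sqrt z))\sqrt\beta-g\big]<0$. Also $P(0)<0<P(1)$. So $P$ has
three roots in $(0,1)$, besides the two found in Subsection \ref{sub:eq}.

Suppose now that $g=\nu\delta$, where $\delta=\sqrt\rho$ and $0\le\nu\le5$. Then
$z=O(\delta^2)$ and $h=(1-\nu\delta)/(1+3Z)$ are analytic in $(\nu,\delta)$. By
\eqref{P} and \eqref{C}, so is $\delta^{-3}P(\delta Y)$, and at $\delta=0$ it
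equals
$$
(Y^2+1)(4Y-2\nu)+2\nu=2Y(2Y^2-\nu Y+2).
$$
The root $Y=0$ is simple, and the discriminant $\nu^2-16$ has a simple zero at
$\nu=4$. By Lemma \ref{lem} and the implicit function theorem, $P$ has a nonreal
pair exactly when $\nu$ is below an analytic threshold $4+O(\delta)$. This pair
has $x$ near $-1$, so it is a complex saddle. Returning to $\Gamma$, we obtain
the following statement.

\begin{proposition}\label{prop:pos}
For small $z>0$ there is a continuous function $\Gamma_+(z)>0$, with
$\Gamma_+^2=64\sqrt3\,z^3(1+O(\sqrt z))$, such that the type is $\tE^4\tC^1$ for
$0<\Gamma<\Gamma_+$ and $\tE^6$ for every $\Gamma\ge\Gamma_+$.
\end{proposition}

\subsection{\bf Small negative $z$}

Now $\rho<0$, so $P(0)>0$ and $P$ has a root with $y<0$. With Subsection
\ref{sub:eq} this makes three real roots, and we look for the other two in
$(0,1)$.

For each $y\in[0,1]$, the function $R$ in \eqref{R} is strictly increasing in
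$h$. Hence so is $\min_{[0,1]}R$. For $h=\nu|\rho|/(9Z)$ with
$\frac12\le\nu\le2$, we have $1/h=O(z)$ and
$$
R=(1+O(z))\,y^2-2(1+O(z))\,|\rho|y+(1+O(z))\,\nu\rho^2,
$$
so that $\min R=\rho^2(\nu-1+O(z))$. The minimum therefore vanishes for exactly
one value of $h$, namely
$$
h_2=\frac{|\rho|}{9Z}(1+O(z)),
$$
and by strict monotonicity $h_2$ is continuous in $z$. If $h<h_2$, then $P$ is
negative somewhere in $(0,1)$ and positive at both ends, so all five roots are
real.

If $h>h_2$, then $P$ has no root in $[0,1]$. Since $h$ is large, \eqref{Ph}
shows that the coefficients of $y^5,\dots,y^0$ have the signs $+,-,-,+,-,+$. By
Descartes' rule there is only one root with $y<0$. In the other variable,
$$
P=x^5+x^4-k_3x^3-k_2x^2+k_1x+k_0,
$$
where $k_2$ and $k_3$ are of the form $1+h(1+O(z))>0$ and $k_0=P(1)>0$. Whatever
the sign of $k_1$, at most two roots have $x>0$, that is, $y>1$. So exactly two
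roots are nonreal. They form a complex saddle, because for $x=iv$ with $v$ real
we have $\re P=v^4+k_2v^2+k_0>0$.

Finally, $M_0$ passes from negative to positive at $h_1=1/[(1-Z)(1-6Z)]$, which
lies between $1/(1+3Z)$ and $h_2$. By \eqref{par},
$$
\Gamma+\kappa z=\frac{\kappa z}{(1+3Z)h}=\frac{3Z}{2\rho h},
$$
so $h_1$ and $h_2$ correspond to
\begin{equation}\label{G12}
\begin{aligned}
\Gamma_1(z)&=-\frac{2\kappa z^3(5-3Z)}{1+3Z}=-\frac{80}{\sqrt3}z^3+O(z^5),\\
\Gamma_2(z)&=\Gamma^*(z)-128z^2+O(z^3).
\end{aligned}
\end{equation}
We have proved the following.

\begin{proposition}\label{prop:neg}
For small $z<0$, the type is $\tE^6$ if $0<\Gamma<\Gamma_1$, it is $\tE^5\tH^1$
if $\Gamma_1<\Gamma<\Gamma_2$, and it is $\tE^3\tH^1\tC^1$ if
$\Gamma_2<\Gamma<\Gamma^*$.
\end{proposition}

We fix $z_*>0$, smaller than $z_{4,0}$ and $|\zeta_5|$, such that Propositions
\ref{prop:pos} and \ref{prop:neg} hold for $0<|z|\le z_*$ and $\Gamma_1$ is
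monotone on $[-z_*,0)$. Only compact intervals of $z$ remain to be considered.

\subsection{\bf Large $\Gamma$}

Let $\eps=1/\Gamma$ be small. For $0<z\le z_*$ the type is $\tE^6$, by
Proposition \ref{prop:pos}. For $z\in[z_*,1]$ the parameter
$h=\kappa z\eps/[(1+3Z)(1+\kappa z\eps)]$ is analytic in $(z,\eps)$ and
uniformly small. The root near $y=2$ is simple, hence real.

Consider the pair near $y=0$. We apply Lemma \ref{lem} to $h^{-2}P(hY)$. By
Proposition \ref{prop:heavy} and the implicit function theorem, its $\Delta$ has
exactly two zeros $z_4(\eps)$ and $z_6(\eps)$. They are simple, they tend to
$z_{4,0}$ and $z_{6,0}$, and $\Delta<0$ precisely between them. Since $x$ is
near $-1$, both are Hamiltonian-Hopf points, and between them the pair is a
complex saddle.

For the pair near $x=0$, Lemma \ref{lem} gives $P=(x^2-Sx+T)U$, with factors
analytic in $(z,h)$. At $h=0$ we have $S=T=0$ and $U=(x+1)^2(x-1)$.
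Differentiating in $h$ at $h=0$, we get $P_1\equiv(S_hx-T_h)(1+x)$ modulo $x^2$.
But by \eqref{Ph},
$$
P_1\equiv(1-4Z)(1-6Z+\rho)+\big[1-18Z+36Z^2-\rho(1+4Z)\big]x \pmod{x^2}.
$$
Therefore
$$
\frac Sh=-2(\rho+4Z-6Z^2)+O(h),\qquad
\frac\Delta h=\frac{S^2-4T}h=4(1-4Z)(1-6Z+\rho)+O(h).
$$
By \eqref{amgm}, $\rho+4Z-6Z^2>0$ and $1-6Z+\rho>(1-3Z)^2\ge0$. So $S<0$, and
$\Delta$ has a single zero $z_5(\eps)$, which is simple and tends to
$z_{5,0}=\frac12$. It is a Hamiltonian-Hopf point. The pair is real below it and
is a complex saddle above it. Combining the two pairs gives the next result.

\begin{proposition}\label{prop:large}
For small $\eps>0$, the type is $\tE^6$ on $(0,z_4(\eps))$, it is $\tE^4\tC^1$
on $(z_4(\eps),z_5(\eps))\cup(z_6(\eps),1)$, and it is $\tE^2\tC^2$ on
$(z_5(\eps),z_6(\eps))$. The three transitions are Hamiltonian-Hopf
bifurcations.
\end{proposition}

\subsection{\bf Small $\Gamma$}

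Let $z\in[-1,-z_*]$. Then $P$ is analytic in $(\Gamma,z)$ near $\Gamma=0$, and
$M_0<0$ for small $\Gamma$. By Proposition \ref{prop:rest} and compactness, the
number of real roots can differ from that at $\Gamma=0$ only near the five
points $\zeta_i$. At each of them we apply Lemma \ref{lem} to the double root.

Near $\zeta_1,\zeta_2,\zeta_3$, the function $\Delta(0,z)$ is $D(u)$ times a
positive analytic factor, so its zero is simple. Hence $\Delta=0$ is a curve
$\psi_i$ transversal to the line $\Gamma=0$. The double root has $x\ne0$, by
\eqref{Cy}.

Near $\zeta_4$ and $\zeta_5$ we have $\Delta(0,z)=(s-c)^2$, where $y=c(z)$ is
the simple root of $C$ that meets $s$. The zero of $s-c$ is simple, because that
of $F$ is. At the double root both factors of $(y^2+\beta)C$ vanish, and so does
$g$. Thus \eqref{P} gives $P_\Gamma=g_\Gamma L=L/(\kappa z)$ and
$P_{yy}=4sC_y$, whence
$$
\Delta_\Gamma=\frac2{\kappa|z|s}\cdot\frac{L(s)}{C_y(s)},\qquad
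L(s)=s\Big[\frac{u^2}{1+u}+s\Big(\big(1+\tfrac43u\big)s-2\Big)\Big].
$$
The signs follow from \eqref{Cy}, \eqref{order}, and the table.
\begin{itemize}
\item At $u_5<\frac13$ we have $u<s<\frac12$, the first inequality by concavity.
So $L<s(u-s)<0$. Also $x=s-1<-\frac12$, so $C_y>0$.
\item At $u_4>1.62$ we have $1<s<\frac53$, so $L>0$. Also $0<x<\frac23$, so
$C_y<0$.
\end{itemize}
In both cases $\Delta_\Gamma<0$ and $x\ne0$. Hence $\Delta=0$ is a curve
$\psi_i$ of the form
$$
\Gamma=K_i(z-\zeta_i)^2+O\big((z-\zeta_i)^3\big),\qquad K_i>0,
$$
and the pair is nonreal exactly between its two branches. Using Proposition
\ref{prop:neg} on $[-z_*,0)$, we reach the following conclusion.

\begin{proposition}\label{prop:small}
The curves $\psi_1,\dots,\psi_5$ are curves of Hamiltonian-Hopf bifurcations.
Write $\psi_i^-<\psi_i^+$ for the branches of $\psi_4$ and $\psi_5$, and
$\psi_0$ for the curve $\Gamma=\Gamma_1(z)$, all regarded as functions of
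$\Gamma$. For small $\Gamma>0$, an orbit with $z<0$ is stable if and only if
\begin{equation}\label{stable}
z\in[\psi_1,\psi_4^-]\cup[\psi_4^+,\psi_2]\cup[\psi_3,\psi_5^-]
\cup[\psi_5^+,\psi_0].
\end{equation}
\end{proposition}

\subsection{\bf The main result}

We can now state and prove Theorem 1 of \cite{DMPS}. There our $\zeta_i$ are
called $z_i$, and item (4) is asserted only for $z$ close to zero.

\begin{theorem}[Diacu, Mart\'{\i}nez, P\'erez-Chavela, Sim\'o]
The tetrahedral relative equilibria on $\mathbb S^2$, with mass ratio
$\Gamma=m_1/m>0$ and triangle at height $z$, have the following properties.
\begin{enumerate}
\item For large $\Gamma$, Hamiltonian-Hopf bifurcations occur at three heights
$z_4,z_5,z_6$, which are functions of $1/\Gamma$. As $\Gamma\to\infty$ they tend
to
$$
z_{4,0}\approx0.036420,\qquad z_{5,0}=1/2,\qquad z_{6,0}\approx0.942153 .
$$
The orbit is spectrally stable, of type $\tE^6$, for $z\in(0,z_4)$. It is
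unstable of type $\tE^4\tC^1$ for $z\in(z_4,z_5)\cup(z_6,1)$, and of type
$\tE^2\tC^2$ for $z\in(z_5,z_6)$.

\item For every $\Gamma>0$ the orbit is spectrally stable on a maximal interval
$(0,\hat z(\Gamma))$, with $\hat z(\Gamma)>0$. Moreover
$\hat z(\Gamma)\to z_{4,0}$ as $\Gamma\to\infty$, and $\hat z(\Gamma)\to0$ as
$\Gamma\to0$.

\item For each $z\in(0,1)$ the orbit is unstable when $\Gamma$ is small enough.

\item For each $z\in(-1,0)$ the orbit is unstable when $\Gamma^*(z)-\Gamma>0$ is
small enough.

\item Near the origin of the $(\Gamma,z)$-plane, the half-plane $\Gamma>0$ is
divided into six sectors. In counterclockwise order they carry
$$
\tE^6,\quad \tE^5\tH^1,\quad \tE^3\tH^1\tC^1,\quad \text{no orbits},\quad
\tE^6,\quad \tE^4\tC^1 .
$$
Up to terms of higher order, their boundaries are
\begin{gather*}
\Gamma=0,\quad \Gamma=-c_1z^3,\quad z=-\tfrac{\sqrt3}8\Gamma-c_2\Gamma^2,\quad
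z=-\tfrac{\sqrt3}8\Gamma-c_3\Gamma^3,\\
z=0,\quad z=c_4\Gamma^{2/3},\quad \Gamma=0,
\end{gather*}
the first four lying in $z<0$ and the last two in $z>0$, where
$$
c_1=\frac{80}{\sqrt3},\quad c_2=\frac{3\sqrt3}4,\quad
c_3=\frac{27\sqrt3}{1024},\quad c_4=\frac1{4\cdot3^{1/6}} .
$$

\item For small $\Gamma$ and $z<0$, stability changes through Hamiltonian-Hopf
bifurcations along five curves $\psi_1,\dots,\psi_5$, which meet $\Gamma=0$ at
\begin{gather*}
\zeta_1\approx-0.829985,\quad \zeta_2\approx-0.731860,\quad
\zeta_3\approx-0.370248,\\
\zeta_4\approx-0.738918,\quad \zeta_5\approx-0.283959 .
\end{gather*}
The first three are transversal to $\Gamma=0$, and the last two are tangent to
it. The orbit is spectrally stable in the four ranges \eqref{stable}, the last
of which ends at the curve bounding the first sector of {\rm(5)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (6) are Propositions \ref{prop:large} and \ref{prop:small}. The
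decimals are those of the solutions of $\chi=(1\pm r)^2$, $D=0$, and $F=0$,
which were isolated in Section 4.

Item (3) holds because the nonreal roots of Proposition \ref{prop:rest} persist.

In (2), $\hat z(\Gamma)>0$ by Proposition \ref{prop:pos}, since
$\Gamma_+(z)\to0$ as $z\to0$. For large $\Gamma$ we have $\hat z=z_4$ by (1).
For any fixed $z>0$ and small $\Gamma$ we have $\hat z\le z$ by (3).

In (4) we have $h\to\infty$. By \eqref{Ph}, the polynomial
$h^{-5/2}P(\sqrt h\,Y)$ tends to
$$
Y\Big[Y^4+(\rho-1+2Z-3Z^2)Y^2+9Z\rho(1+Z)-9Z^2(1+3Z)\Big].
$$
Since $\rho<0$, the constant term in the bracket is negative, so the bracket
vanishes at a negative value of $Y^2$. Thus $P$ has nonreal roots for large $h$.

The sectors in (5) are given by Propositions \ref{prop:pos} and \ref{prop:neg}
and by the condition $\Gamma<\Gamma^*$. Their curved boundaries are the graphs
of $\Gamma_1,\Gamma_2,\Gamma^*$, and $\Gamma_+$. The constant $c_1$ appears in
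\eqref{G12}. We get $c_2,c_3,c_4$ by solving the other three equations for $z$,
using $\Gamma^*=-\frac8{\sqrt3}\big(z-\frac92z^3+O(z^5)\big)$.
\end{proof}

\section{Concluding remarks}

The polynomial of degree 6 studied in \cite{DMPS} has the roots
$M_0,-x_1^2,\dots,-x_5^2$. Two of them coincide when $x_k=x_l$, when $x_k=-x_l$,
or when $M_0=-x_k^2$. A resultant of that polynomial detects all three cases,
but only the first can make real roots of $P$ leave the real axis. Keeping the
cases apart accounts for most of the simplification.

The criterion of Section 3 is valid for all admissible $(\Gamma,z)$. We have
used it only near the limit cases, and the global bifurcation diagram of
\cite{DMPS} remains a numerical result. Since $P$ is quadratic in $h$, it may be
a convenient starting point for proving that diagram. Another natural problem is
to replace the triangle with a regular polygon, where the same Fourier
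decomposition leads to blocks of size at most three.

\end{document}
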